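\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bvp}{\bm\varphi}
\newcommand{\bPsi}{\bm\Psi}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oe}{\mathcal O_\eta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
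\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Almost sure absence of self-intersection]{A single transport noise prevents self-intersection almost surely in 2D fluid-structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R60; 60H15; 74F10; 76D05}
\keywords{Transport noise, no-contact, added mass, fluid-structure interaction}

\begin{abstract}
We study a two-dimensional viscous incompressible fluid enclosed by a visco-elastic shell with transport noise. Breit and Mensah proved that, for regular data, a strong high-mode noise excludes self-intersection up to a given finite time with probability close to one. We show, for the same It\^o model and all data of finite energy, that one Brownian motion excludes it with probability one. An intensity proportional to the time horizon suffices, and a growing intensity excludes contact forever. The reason is a pathwise dissipation caused by the added mass of the fluid. We also show that under strong noise the shell follows a volume-preserving heat flow, uniformly for all times. This implies that the linear relation between intensity and time is optimal, and that a constant intensity cannot in general exclude contact forever.
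\end{abstract}

\maketitle

\section{Introduction}
A viscous incompressible fluid fills a planar domain $\Oe$ bounded by a visco-elastic shell. The shell is displaced by $\eta$ in the normal direction from a smooth reference curve. The fluid solves the Navier--Stokes equations, and $\eta$ solves a damped beam equation driven by the fluid stress. This system has a unique strong solution until the geometry degenerates \cite{Br}. For a plate above a flat bottom, contact was excluded by Grandmont and Hillairet \cite{GH}, and without damping by Liu \cite{Liu}. Their arguments rely on the flat geometry.

\subsection{Stochastic fluid-structure interaction}
Transport noise in the shell equation was introduced by Breit, Mensah and Moyo \cite{BMM}. Following Breit and Mensah \cite{BM}, we consider the It\^o equation
\begin{equation}\label{eq:shell}
\mathrm d\partial_t\eta+\big(\partial_y^4\eta-(1+\gamma)\partial_y^2\partial_t\eta+g_\eta-g\big)\dd t
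=\sqrt\gamma\sum_j\sigma_j\,\partial_y\partial_t\eta\dd W^j,\qquad \sum_j\sigma_j^2=2 .
\end{equation}
Here $g_\eta$ is the fluid traction, $g$ is a given force, $\gamma$ is the intensity of the noise, and $\gamma\partial_y^2\partial_t\eta$ is the Stratonovich correction.

The main result of \cite{BM} (Theorems 1.1 and 3.3 there) is the following. Let $T<\infty$ and $\kappa\in(0,1)$, and let the initial displacement, shell velocity and fluid velocity lie in $W^{3,2}\times W^{1,2}\times W^{1,2}$. Then there are $\gamma$ and $N$ such that, for a noise on the Fourier modes $N\le|k|\le N^2$, every weak martingale solution is free of contact up to time $T$ with probability at least $1-\kappa$. The proof passes to the limit $N\to\infty$ and uses weak-strong uniqueness for the limit problem. To our knowledge this is the only earlier result in which noise excludes contact of a shell.

\subsection{The main result}
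We show that one can take $\kappa=0$ and drop the additional regularity. If the intensity is allowed to grow in time, one can also take $T=\infty$. The precise statement is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $T\in(0,\infty]$, let the initial data have finite energy, and let the forces be square integrable. Drive \eqref{eq:shell} by one Brownian motion, with $\sigma_1=\sqrt2$. There is $\theta_*>0$, depending only on the geometry and the data, such that the following holds. If
\[
\int_0^T\frac{\mathrm dt}{1+\gamma(t)}\le\theta_*,
\]
then weak martingale solutions exist, and each of them is free of contact up to time $T$ with probability one.
\end{theorem}

For $T<\infty$ a constant $\gamma\ge T/\theta_*$ will do, and for $T=\infty$ one can take $\gamma(t)=(1+t)^2/\theta_*$. Two further results describe what a constant intensity can achieve.
\begin{itemize}
\item For every noise as in \eqref{eq:shell} and large $\gamma$, the displacement stays close to an explicit volume-preserving heat flow evaluated at time $t/(1+\gamma)$. The estimate is uniform in time and in the coefficients $\sigma_j$ (Theorem \ref{thm:slow}). Hence the conclusion of \cite{BM} holds for finite-energy data and for \emph{every} $N$. It holds with $T=\infty$ whenever this flow stays away from contact.
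\item There are a domain and smooth data for which the shell self-intersects before a time of order $1+\gamma$, with probability close to one, for every constant $\gamma$ and all $\sigma_j$ (Theorem \ref{thm:sharp}). So the scaling $\gamma\approx T$ is optimal, and the statement for $T=\infty$ with constant intensity is false in general.
\end{itemize}

\subsection{Regularisation by noise: contextualisation}
The approach of \cite{BM} goes back to Galeati \cite{Ga} and Flandoli and Luo \cite{FL}; see \cite{LL} for wave equations. In that approach the noise is sent to high modes, the martingale disappears, and the correction survives as a dissipation. Exceptional paths of the noise are not controlled.

Our mechanism is different. A kick $\xi$ applied to the shell must also accelerate the incompressible fluid. This is the added-mass effect, see \cite{CGN}. The coupled velocity therefore changes only by the orthogonal projection of $(\xi,0)$ onto the kinematically compatible velocities. The quadratic variation of the noise then returns strictly less energy than the correction in \eqref{eq:shell} removes. We show that the deficit controls $\gamma\|\partial_t\eta\|_{W^{1/2,2}}^2$. For a constant coefficient the energy balance has no martingale term, so this dissipation acts on every path. That a projection changes the balance between noise and correction is familiar from the Leray projection in \cite{FL}.

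The energy inequality in \cite{BM} does not contain this term, so we have to prove an exact energy balance for arbitrary weak solutions. We use the Piola formulation of \cite{LR,BMM} and a variant of the solenoidal extension of \cite{MS}. Testing with $\partial_y^2\eta$ to gain regularity is taken from \cite{GH}. The regularisation in It\^o's formula is in the spirit of \cite{Kr}; see \cite{PWZZ} for time-dependent inner products. The use of the mild form in Section \ref{sec:slow} follows \cite{FGL}.

\begin{remark}
In \cite{BMM,BM} the Stratonovich correction is computed from the shell equation, with the traction treated as a drift. The resulting It\^o system is the definition of the model there, and it is the system studied here. Theorem \ref{thm:intro} depends on this convention. A correction that included the martingale part of the pressure would formally cancel the new dissipation, and we make no claim about that other model. Note also that probability one is obtained for the constant coefficient, not for the high-mode noise of \cite{BM}.
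\end{remark}

\section{Deterministic framework}\label{sec:det}

\subsection{Conventions}
Let $\Gamma=\mathbb R/2\pi\mathbb Z$. A prime denotes $\partial_y$, and $v=\partial_t\eta$. We write $\|\cdot\|_r$ for the norm of $W^{r,2}(\Gamma)$, so that $\|\cdot\|_0$ is the $L^2$-norm, and $\|\cdot\|_\infty$ for the maximum norm. The projection onto the Fourier modes $|k|\le n$ is $\Pi_n$.

\subsection{Geometric setup}
Let $\OO\subset\mathbb R^2$ be a smooth bounded domain whose boundary is parametrised by an embedding $\bvp:\Gamma\to\mathbb R^2$. Let $\bn$ be the outer normal, $\mathbf t=\bvp'/|\bvp'|$ the tangent, and $\varkappa$ the curvature. The normal coordinates and their Jacobian are
\[
\Lambda(y,s)=\bvp(y)+s\bn(y),\qquad J(y,s)=|\bvp'(y)|(1+\varkappa(y)s).
\]
As in \cite{BM}, $L$ is the width of the largest tubular neighbourhood of $\partial\OO$.

We fix $0<\ell<\ell_1$ such that $J>0$ on $\Gamma\times[-\ell_1,\ell_1]$ and $\Lambda$ maps $\Gamma\times[-\ell_1,0]$ bijectively onto the \emph{collar} $\{\mathbf x\in\overline\OO:\operatorname{dist}(\mathbf x,\partial\OO)\le\ell_1\}$. Every $\ell<L$ is possible, and for some domains so is $\ell>L$. Choose a smooth $\chi(s)$ with $\chi=0$ near $-\ell_1$, $\chi=1$ near $0$ and $0\le\partial_s\chi<1/\ell$. For $\|\eta\|_\infty\le\ell$ the Hanzawa transform is
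\[
\bPsi_\eta(\Lambda(y,s))=\Lambda\big(y,s+\eta(y)\chi(s)\big)
\]
in the collar, and the identity in the rest of $\OO$. For $\eta\in C^1(\Gamma)$ its Jacobian is bounded above and below by positive constants independent of $\eta$. We set
\[
\Oe=\bPsi_\eta(\OO),\qquad \bvp_\eta=\bvp+\eta\bn,\qquad J_\eta=J(\cdot,\eta),\qquad \iota_\eta=(1+\varkappa\eta)^{-1}.
\]
The admissible displacements form the open set
\[
\cA=\{\eta\in C(\Gamma):\ \|\eta\|_\infty<\ell,\ \bPsi_\eta\text{ is injective on }\overline\OO\},
\]
and $d(\eta)$ denotes the distance in $C(\Gamma)$ from $\eta$ to the complement of $\cA$. By \emph{contact} we mean that $\eta$ leaves $\cA$. If this happens while $\|\eta\|_\infty<\ell$, then two points of the shell meet, and we speak of a \emph{self-intersection}.

For $\ell<L$ we have $\cA=\{\|\eta\|_\infty<\ell\}$. Absence of contact then implies $\sup_t\|\eta(t)\|_\infty<L$, which is the notion used in \cite{BM}. Integrals over $\Oe$ are read as integrals over $\OO$ after pull-back, so they remain meaningful at the moment of contact.

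\subsection{Function spaces}
Let $\HH$ be the space of pairs $(\phi,\bphi)\in L^2(\Gamma)\times L^2(\OO)$ with $\Div\bphi=0$ and normal trace $\phi$. Let
\[
\VV=\{(\phi,\bphi)\in W^{1,2}(\Gamma)\times W^{1,2}(\OO):\ \Div\bphi=0,\ \bphi\circ\bvp=\phi\bn\},
\]
and let $\VV_2$ consist of those elements of $\VV$ with $\phi\in W^{2,2}(\Gamma)$. All three carry their natural Hilbert norms. With $A_\eta=\nabla\bPsi_\eta/\det\nabla\bPsi_\eta$, the Piola transform of a pair is
\[
\cP_\eta(\phi,\bphi)=\big(\iota_\eta\phi,\ (A_\eta\bphi)\circ\bPsi_\eta^{-1}\big).
\]
It preserves solenoidality and the boundary coupling. Every $(\psi,\bpsi)\in\cP_\eta\HH$ satisfies
\begin{equation}\label{eq:gauss}
\int_{\Oe}\bpsi\cdot\nabla q\dd\mathbf x=\int_\Gamma\psi\,J_\eta\,q\circ\bvp_\eta\dd y\qquad\text{for all }q\in W^{1,2}(\Oe).
\end{equation}
In particular $\int_\Gamma J_\eta\psi\dd y=0$. Let $b_\eta(Y,Z)$ be the scalar product of $\cP_\eta Y$ and $\cP_\eta Z$ in $L^2(\Gamma)\times L^2(\Oe)$. Explicitly,
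\[
b_\eta\big((\phi_1,\bphi_1),(\phi_2,\bphi_2)\big)=\int_\Gamma\iota_\eta^2\phi_1\phi_2\dd y+\int_\OO M_\eta\bphi_1\cdot\bphi_2\dd\mathbf x,\qquad M_\eta=\det(\nabla\bPsi_\eta)A_\eta^\top A_\eta.
\]

Now let $\eta\in L^\infty_tW^{2,2}\cap W^{1,2}_tW^{1,2}$ be a path in $\cA$, and suppose that $(v,\bu)=\cP_\eta U$ with $U(t)\in\VV$ for a.a.\ $t$. We write $\dot b=\partial_tb_{\eta(t)}$. For a fixed $Z\in\VV$ with $(\psi,\bpsi)=\cP_{\eta(t)}Z$ we put
\[
\cN(Z)=\int_\Gamma v\,\partial_t\psi\dd y+\int_{\Oe}\big(\bu\cdot\partial_t\bpsi+\bu\otimes\bu:\nabla\bpsi\big)\dd\mathbf x .
\]
In this section, implicit constants depend only on the geometry (including $\ell$) and on a bound for $\|\eta''\|_0$.

\begin{lemma}\label{lem:geo}
The following hold for a.a.\ $t$.
\begin{itemize}
\item[(a)] $b_\eta(Z,Z)\approx\|Z\|_\HH^2$ and $\|\psi\|_1+\|\bpsi\|_{W^{1,2}(\Oe)}\approx\|Z\|_\VV$.
\item[(b)] $|\dot b(Y,Z)|\lesssim\|v\|_1\|Y\|_\HH\|Z\|_\VV$ and $|\cN(Z)|\lesssim\|U\|_\HH\|U\|_\VV\|Z\|_\VV$.
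\item[(c)] $\cN(U)=\frac12\dot b(U,U)$.
\item[(d)] $\|v\|_0^2+\|\bu\|_{L^2(\Oe)}^2\le 2C_0\big(\|v'\|_0^2+\|\nabla\bu\|_{L^2(\Oe)}^2\big)$, where $C_0$ depends on the geometry only.
\end{itemize}
\end{lemma}

\begin{proof}
In the collar, $A_\eta^{\pm1}$ and $M_\eta$ are smooth functions of $(y,s,\eta,\eta')$, and $\eta'$ is bounded. Hence these matrices are bounded, their gradients are $\lesssim1+|\eta''|$, and their time derivatives are $\lesssim|v|+|v'|$. The embedding $W^{1,2}(\Gamma)\subset L^\infty(\Gamma)$, applied for each fixed $s$, gives
\begin{equation}\label{eq:aniso}
\|h(y)\,\bz\|_{L^2(\mathrm{collar})}\lesssim\|h\|_0\|\bz\|_{W^{1,2}(\OO)} .
\end{equation}
This proves (a) and the bound for $\dot b$.

Let $\bw=\partial_t\bPsi_\eta\circ\bPsi_\eta^{-1}$, so that $\|\bw\|_{L^\infty}\lesssim\|v\|_1$. For $Z=(\phi,\bphi)$ we have
\[
\partial_t\bpsi=(\partial_tA_\eta\,\bphi)\circ\bPsi_\eta^{-1}-(\bw\cdot\nabla)\bpsi .
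\]
Thus $\|\partial_t\bpsi\|_{L^2}\lesssim\|v\|_1\|Z\|_\VV$ by \eqref{eq:aniso}. Also $\|\partial_t\psi\|_0\lesssim\|v\|_0\|Z\|_\VV$ and $\|\bu\|_{L^4}^2\lesssim\|U\|_\HH\|U\|_\VV$. This gives the bound for $\cN$.

Differentiating $b_\eta(Z,Z)$ on the reference domain yields
\[
\tfrac12\dot b(Z,Z)=\int_\Gamma\psi\,\partial_t\psi\dd y+\int_{\Oe}\Big(\bpsi\cdot\partial_t\bpsi+\tfrac12\Div(|\bpsi|^2\bw)\Big)\dd\mathbf x.
\]
Take $Z=U(t)$. Since $\bw=\bu$ on $\partial\Oe$, we may replace $\bw$ by $\bu$ in the last term, and (c) follows.

For (d), the identity $\int J_\eta v\dd y=0$ and the bounds on $J$ give $\|v\|_0\le C\|v'\|_0$. Integrating from the shell along normal lines bounds the $L^2$-norm of $\bu$ on $\Lambda(\{-\ell_1<s<\eta(y)\})$ by $C(\|v\|_0+\|\nabla\bu\|_{L^2})$. This region contains a fixed strip of the fixed domain $\{\mathbf x\in\OO:\operatorname{dist}(\mathbf x,\partial\OO)>\ell\}$, and Poincar\'e's inequality on that domain finishes the proof. No derivative of $\eta$ has been used.
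\end{proof}

\subsection{Extension in moving domains}
For $\zeta\in L^2(\Gamma)$ of mean zero, define $\sE\zeta=(\zeta/|\bvp'|,\bw_\zeta)$ by
\[
\bw_\zeta\circ\Lambda=\chi\,\zeta J^{-1}\,\bn-\partial_s\chi\,(\partial_y^{-1}\zeta)\,\mathbf t
\]
in the collar and $\bw_\zeta=0$ elsewhere. Since $\Div(a\bn+c\mathbf t)=J^{-1}(\partial_s(Ja)+\partial_yc)$, this field is solenoidal. So $\sE$ maps the mean-free functions in $L^2$, $W^{1,2}$, $W^{2,2}$ boundedly into $\HH$, $\VV$, $\VV_2$. For $\psi\in L^2(\Gamma)$ put
\[
\sK_\eta\psi=\frac{\int_\Gamma J_\eta\psi\dd y}{\int_\Gamma J_\eta\dd y},\qquad
\sF_\eta\psi=\sE\big(J_\eta(\psi-\sK_\eta\psi)\big).
\]
The shell component of $\cP_\eta\sF_\eta\psi$ is $\psi-\sK_\eta\psi$, which differs from $\psi$ by a constant. The operator $\sF_\eta$ has the same mapping properties as $\sE$. Moreover, for $\psi$ independent of time,
\begin{equation}\label{eq:ext}
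\|\partial_t\sF_\eta\psi\|_\HH\lesssim\|v\|_0\|\psi\|_1,\qquad
|b_\eta(Y,\sF_\eta\psi)|\lesssim\|Y\|_\VV\|\psi\|_{-1}.
\end{equation}
The first bound follows from $|\partial_tJ_\eta|\lesssim|v|$. For the second, integration by parts in $y$ gives $|\int_\OO\bz\cdot\bw_\zeta|\lesssim\|\bz\|_{W^{1,2}}\|\zeta\|_{-1}$. It remains to note that $M_\eta$ is a multiplier of $W^{1,2}(\OO)$ by \eqref{eq:aniso}, and that $\iota_\eta$ and $J_\eta$ are multipliers of $W^{\pm1,2}(\Gamma)$.

Every $Z=(\phi,\bphi)\in\HH$ splits as
\begin{equation}\label{eq:split}
Z=\sE(|\bvp'|\phi)+(0,\bz)=\sF_\eta(\iota_\eta\phi)+(0,\bz).
\end{equation}
Here $\bz$ is solenoidal with zero normal trace, and with zero trace if $Z\in\VV$. Approximating $\phi$ by smooth functions and $\bz$ by solenoidal fields of compact support shows that the embeddings $\VV_2\subset\VV\subset\HH$ are dense. The second one is compact.

\subsection{The added mass}
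For $\xi\in L^2(\Gamma)$, let $D_\eta(\xi)$ be the squared distance in $L^2(\Gamma)\times L^2(\Oe)$ from $(\xi,0)$ to the closed subspace $\cP_\eta\HH$.

\begin{lemma}\label{lem:mass}
We have $\|\xi\|_{-1/2}^2\lesssim D_\eta(\xi)$. Consequently $\|v\|_{1/2}^2\lesssim D_\eta(v')$.
\end{lemma}

\begin{proof}
Let $\psi\in W^{1/2,2}(\Gamma)$. The function $1/J_\eta$ is Lipschitz and $\bPsi_\eta$ is bi-Lipschitz locally. By the trace theorem on $\OO$ there is $q$ with $q\circ\bvp_\eta=\psi/J_\eta$ and $\|q\|_{W^{1,2}(\Oe)}\lesssim\|\psi\|_{1/2}$. By \eqref{eq:gauss}, the pair $(\psi,-\nabla q)$ is orthogonal to $\cP_\eta\HH$. Therefore
\[
\Big|\int_\Gamma\xi\psi\dd y\Big|\le D_\eta(\xi)^{1/2}\big(\|\psi\|_0^2+\|\nabla q\|_{L^2}^2\big)^{1/2}\lesssim D_\eta(\xi)^{1/2}\|\psi\|_{1/2}.
\]
The second claim follows because $\|v\|_{1/2}\lesssim\|v'\|_{-1/2}$ when $\int J_\eta v\dd y=0$.
\end{proof}

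\section{Stochastic framework and the main result}

\subsection{The noise}
A \emph{noise family} is a finite family of smooth real functions $\sigma_j$ on $\Gamma$ with $\sum_j\sigma_j^2=2$. The $W^j$ are independent real Brownian motions. The \emph{single noise} is the family consisting of $\sigma_1=\sqrt2$ alone. In real form, the noise of \cite[Section 3.1]{BM} is the family
\[
2c_k\cos ky,\quad-2c_k\sin ky\qquad(N\le k\le N^2),
\]
where $c_k^2$ is proportional to $1/k$ and $\sum c_k^2=\frac12$.

The intensity $\gamma\in C^1([0,\infty))$ is nonnegative and nondecreasing; in \cite{BM} it is constant. It defines the slow time
\[
\theta(t)=\int_0^t\frac{\mathrm dr}{1+\gamma(r)} .
\]

\subsection{The stochastic system}
Equation \eqref{eq:shell} is coupled with
\begin{equation}\label{eq:NS}
\partial_t\bu+(\bu\cdot\nabla)\bu=\Delta\bu-\nabla p+\bff,\quad \Div\bu=0\quad\text{in }\Oe,\qquad \bu\circ\bvp_\eta=\partial_t\eta\,\bn\quad\text{on }\Gamma .
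\end{equation}
The traction is $g_\eta=((\mathbb S\circ\bvp_\eta)\bn_\eta)\cdot\bn\,|\bvp_\eta'|$, where $\mathbb S=\nabla\bu+\nabla\bu^\top-p\mathbb I$ and $\bn_\eta$ is the normal of $\Oe$.

Let $T\in(0,\infty]$ and $I=(0,T)$, and let $\mathcal B$ be a ball containing the $\ell_1$-neighbourhood of $\OO$. We assume only that
\begin{equation}\label{eq:data}
\eta_0\in W^{2,2}(\Gamma)\cap\cA,\quad(\eta_\star,\bu_0)\in\cP_{\eta_0}\HH,\quad \bff\in L^2(I\times\mathcal B),\quad g\in L^2(I\times\Gamma).
\end{equation}
The energy is $E=\frac12\big(\|v\|_0^2+\|\eta''\|_0^2+\|\bu\|_{L^2(\Oe)}^2\big)$. We fix a positive number
\[
E_*\ge E(0)+C_0\big(\|\bff\|_{L^2(I\times\mathcal B)}^2+\|g\|_{L^2(I\times\Gamma)}^2\big).
\]

\begin{definition}\label{def:sol}
A \emph{weak martingale solution} consists of a stochastic basis satisfying the usual conditions, Brownian motions $W^j$, and adapted processes $\eta$ and $U$. They are defined up to the time $\tau$, the minimum of $T$ and the time of first contact. For every finite $t_1$ the following hold a.s.\ on $I_1=(0,\tau\wedge t_1)$.
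\begin{itemize}
\item[(a)] $\eta\in L^\infty(I_1;W^{2,2})\cap W^{1,2}(I_1;W^{1,2})$ and $U\in C_w(\overline{I_1};\HH)\cap L^2(I_1;\VV)$.
\item[(b)] $(\partial_t\eta,\bu)=\cP_\eta U$, $\eta(0)=\eta_0$ and $\cP_{\eta_0}U(0)=(\eta_\star,\bu_0)$.
\item[(c)] For all $Z\in\VV_2$,
\begin{equation}\label{eq:weak}
\mathrm d\,b_\eta(U,Z)=\langle F,Z\rangle\dd t+\sum_j\langle G_j,Z\rangle\dd W^j,
\end{equation}
where, with $(\psi,\bpsi)=\cP_\eta Z$,
\begin{align*}
\langle F,Z\rangle&=\cN(Z)+\int_\Gamma\big(g\psi-\eta''\psi''-(1+\gamma)v'\psi'\big)\dd y+\int_{\Oe}\big(\bff\cdot\bpsi-\nabla\bu:\nabla\bpsi\big)\dd\mathbf x,\\
\langle G_j,Z\rangle&=\sqrt\gamma\int_\Gamma\sigma_jv'\psi\dd y.
\end{align*}
\end{itemize}
\end{definition}

This is \cite[Definition 3.1]{BM} without the energy inequality and without the fractional regularity of $\eta$ required there.\footnote{In \cite{BM} the stochastic integrand is displayed as $-\sqrt\gamma\int v\sigma_j\psi'$. This agrees with ours for constant $\sigma_j$. In general we use the term dictated by \eqref{eq:shell}.} For $\ell<L$, a solution in the sense of \cite{BM} is stopped when $\|\eta\|_\infty$ reaches $\ell$. All estimates below also hold for solutions known only up to a stopping time earlier than $\tau$.

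\begin{proposition}\label{prop:ex}
For all data \eqref{eq:data}, every intensity and every noise family, there is a weak martingale solution of \eqref{eq:shell}, \eqref{eq:NS}.
\end{proposition}

The proof is given in Section \ref{sec:ex}.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data} and take the single noise. There is $C_*$, depending only on the geometry and on $E_*$, such that every weak martingale solution satisfies a.s.
\begin{equation}\label{eq:main}
\|\eta(t)-\eta(r)\|_\infty\le C_*\big(\theta(t)-\theta(r)\big)^{1/3}\qquad\text{for all finite }r\le t\le\tau .
\end{equation}
In particular, if $\theta(T)<(d(\eta_0)/C_*)^3$, then with probability one there is no contact up to time $T$. The case $T=\infty$ is included.
\end{theorem}

To describe longer times, let $\Phi(y,s)=\int_0^sJ(y,\bar s)\dd\bar s$ for $|s|\le\ell$, and extend $\Phi$ affinely in $s$ to a $C^1$-function. It is strictly increasing in $s$. Up to a constant, $\mathcal V(\eta)=\int_\Gamma\Phi(y,\eta)\dd y$ is the area of $\Oe$. We define the \emph{volume-preserving heat flow} by
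\[
\overline\eta(\theta)=e^{\theta\partial_y^2}\eta_0+m(\theta),
\]
where the constant $m(\theta)$ is determined by $\mathcal V(\overline\eta(\theta))=\mathcal V(\eta_0)$. With values in $C(\Gamma)$, it depends continuously on $\theta\ge0$ and on $\eta_0$.

\begin{theorem}\label{thm:slow}
Assume \eqref{eq:data} and let $R>E_*$. There are $c,C>0$, depending only on the geometry and on $R$, with the following property. For every noise family, every intensity, every weak martingale solution and every $\eps>0$,
\[
\PP\Big(\sup_{t\le\tau}\|\eta(t)-\overline\eta(\theta(t))\|_\infty>\eps\Big)\le\frac{E_*}R+C\,e^{-c\,\eps^2(1+\gamma(0))}.
\]
For the single noise the term $E_*/R$ can be omitted.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{eq:data} and let $\kappa\in(0,1)$. There are $\gamma_0,\theta_0>0$, independent of the noise family, such that for constant $\gamma\ge\gamma_0$ every weak martingale solution is free of contact with probability at least $1-\kappa$
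\begin{itemize}
\item[(a)] up to time $T\wedge\theta_0(1+\gamma)$;
\item[(b)] up to time $T$, also for $T=\infty$, provided that $\inf_{\theta\ge0}d(\overline\eta(\theta))>0$. This holds, for instance, if $3\|\eta_0\|_\infty<\ell<L$.
\end{itemize}
\end{corollary}

\begin{theorem}\label{thm:sharp}
There are a domain $\OO$, an admissible $\ell>L$ and $\theta_1>0$ with the following property. Let $T=\infty$, $\bff=0$ and $g=0$. For every $\kappa\in(0,1)$ there are smooth initial data with $\|\eta_0\|_\infty<L$ such that, for every constant $\gamma\ge0$ and every noise family, every weak martingale solution self-intersects before the time $\theta_1(1+\gamma)$ with probability at least $1-\kappa$.
\end{theorem}

\section{The energy balance}\label{sec:energy}
Fix a solution and a finite $t_1$. On almost every path $\|\eta\|_2$ and $\|U\|_\HH$ are bounded on $I_1$, so Section \ref{sec:det} applies with path-dependent constants. In particular, $F\in L^2(I_1;\VV_2')$ and $G_j\in L^2(I_1;\HH')$. Stochastic integrals are understood as local martingales. We often use that they converge uniformly in probability if their integrands converge a.s.\ in $L^2(I_1)$.

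\subsection{An equation for the shell}

\begin{lemma}\label{lem:test}
If $Z$ is adapted with paths in $L^\infty(I_1;\VV_2)\cap W^{1,2}(I_1;\HH)$, then
\begin{equation}\label{eq:weak2}
\mathrm d\,b_\eta(U,Z)=\big(\langle F,Z\rangle+b_\eta(U,\partial_tZ)\big)\dd t+\sum_j\langle G_j,Z\rangle\dd W^j .
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $\HH$ that is orthogonal in $\VV_2$. For a finite partial sum of the expansion of $Z$, the claim follows from \eqref{eq:weak} and the product rule. The partial sums converge to $Z$ in $L^2(I_1;\VV_2)\cap W^{1,2}(I_1;\HH)$, so every term passes to the limit.
\end{proof}

Apply this to $Z=\sF_\eta\psi$ with a fixed $\psi\in W^{2,2}(\Gamma)$. Define distributions $X$ and $\xi_j$ on $\Gamma$ by
\[
\langle X,\psi\rangle=b_\eta(U,\sF_\eta\psi),\qquad
\langle\xi_j,\psi\rangle=\int_\Gamma\sigma_jv'(\psi-\sK_\eta\psi)\dd y .
\]
The constant $\sK_\eta\psi$ is not seen by the elastic and damping terms. We obtain
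\begin{equation}\label{eq:X}
\mathrm dX+\big(\eta''''-(1+\gamma)v''\big)\dd t=\cR\dd t+\sqrt\gamma\sum_j\xi_j\dd W^j,
\end{equation}
where $\langle\cR,\psi\rangle$ is the sum of $\cN(\sF_\eta\psi)$, $b_\eta(U,\partial_t\sF_\eta\psi)$, the viscous term and the two force terms. Lemma \ref{lem:geo}, \eqref{eq:ext} and $\sum\sigma_j^2=2$ give
\begin{equation}\label{eq:Xb}
\begin{gathered}
\|X\|_0\lesssim\|U\|_\HH,\qquad\|X\|_1\lesssim\|U\|_\VV,\qquad\sum_j\|\xi_j\|_0^2\lesssim\|v'\|_0^2,\\
\|\cR\|_{-1}\lesssim(1+\|U\|_\HH)\|U\|_\VV+\|\bff\|_{L^2(\mathcal B)}+\|g\|_0 .
\end{gathered}
\end{equation}
The constants depend neither on $\gamma$ nor on the noise family.

\subsection{Higher regularity}

\begin{lemma}\label{lem:H3}
Almost surely $\eta\in L^2(I_1;W^{3,2}(\Gamma))$.
\end{lemma}

\begin{proof}
Pair \eqref{eq:X} with $\Pi_n\eta''$, which is absolutely continuous in time. For $t=\tau\wedge t_1$ we find
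\begin{equation}\label{eq:H3}
\begin{aligned}
\int_0^t\|\Pi_n\eta'''\|_0^2\dd r={}&\big[\langle X,\Pi_n\eta''\rangle\big]_0^t+\int_0^t\langle X',\Pi_nv'\rangle\dd r\\
&-\int_0^t\langle\cR+(1+\gamma)v'',\Pi_n\eta''\rangle\dd r-\sum_j\int_0^t\sqrt\gamma\,\langle\xi_j,\Pi_n\eta''\rangle\dd W^j .
\end{aligned}
\end{equation}
By \eqref{eq:Xb}, the first two terms on the right are bounded pathwise, uniformly in $n$. Since $\cR+(1+\gamma)v''\in L^2(I_1;W^{-1,2})$, the third is at most half of the left-hand side plus a finite random constant. The stochastic integrals converge in probability as $n\to\infty$. So the left-hand side is increasing in $n$ and bounded in probability, and its limit is a.s.\ finite.
\end{proof}

\subsection{It\^o's formula}

\begin{proposition}\label{prop:energy}
Every weak martingale solution satisfies a.s., for all finite $t\le\tau$,
\begin{equation}\label{eq:energy}
\begin{aligned}
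E(t)+\int_0^t\Big(\|v'\|_0^2+\|\nabla\bu\|_{L^2(\Oe)}^2&+\frac\gamma2\sum_jD_\eta(\sigma_jv')\Big)\dd r\\
&=E(0)+\int_0^t\Big(\int_\Gamma gv\dd y+\int_{\Oe}\bff\cdot\bu\dd\mathbf x\Big)\dd r+\mathfrak M_t,
\end{aligned}
\end{equation}
where
\[
\mathfrak M_t=-\frac12\sum_j\int_0^t\sqrt\gamma\int_\Gamma\sigma_j'v^2\dd y\dd W^j .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:H3} the elastic term in $F$ equals $\int\eta'''\psi'\dd y$. Hence $F\in L^2(I_1;\VV')$. Let $B(t):\HH\to\HH'\subset\VV'$ be the operator of the form $b=b_{\eta(t)}$. By density,
\[
\mathrm d(BU)=F\dd t+\sum_jG_j\dd W^j\qquad\text{in }\VV'.
\]

Let $\mathcal I:\VV\to\VV'$ be the Riesz map, and set
\[
S_\eps=(B+\eps\mathcal I)^{-1}:\VV'\to\VV,\qquad U_\eps=S_\eps BU.
\]
The operator $S_\eps$ is symmetric, adapted, and of norm at most $1/\eps$. By Lemma \ref{lem:geo}(b), $B:\VV\to\VV'$ is absolutely continuous in time. So is $S_\eps$, with $\dot S_\eps=-S_\eps\dot BS_\eps$. We apply It\^o's formula to the quadratic expression $\frac12\langle BU,S_\eps BU\rangle$ in the Hilbert space $\VV'$. (As in Lemma \ref{lem:test}, this reduces to the finite-dimensional formula by orthogonal projection of $BU$.) The result is
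\begin{equation}\label{eq:ito}
\big[\tfrac12b(U,U_\eps)\big]_0^t=\int_0^t\Big(\langle F,U_\eps\rangle-\tfrac12\dot b(U_\eps,U_\eps)+\tfrac12\sum_j\langle G_j,S_\eps G_j\rangle\Big)\dd r+\sum_j\int_0^t\langle G_j,U_\eps\rangle\dd W^j .
\end{equation}

For fixed $(\omega,t)$, let $Q$ be the positive self-adjoint operator in $(\HH,b)$ associated with the scalar product of $\VV$. Then $U_\eps=(1+\eps Q)^{-1}U$. By the spectral theorem,
\[
b(U_\eps,U_\eps)\le b(U,U),\qquad\|U_\eps\|_\VV\le\|U\|_\VV .
\]
Moreover $U_\eps\to U$ in $\HH$, and in $\VV$ whenever $U\in\VV$. Likewise $\langle G_j,S_\eps G_j\rangle$ increases to $b(\widehat G_j,\widehat G_j)$, where $\widehat G_j\in\HH$ represents $G_j$ with respect to $b$. Now $\cP_\eta\widehat G_j$ is the orthogonal projection of $\sqrt\gamma(\sigma_jv',0)$ onto $\cP_\eta\HH$. By Pythagoras' theorem and $\sum\sigma_j^2=2$,
\begin{equation}\label{eq:qv}
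\frac12\sum_jb(\widehat G_j,\widehat G_j)=\gamma\|v'\|_0^2-\frac\gamma2\sum_jD_\eta(\sigma_jv').
\end{equation}
Lemma \ref{lem:geo}(b) gives the integrable bound $|\dot b(U_\eps,U_\eps)|\lesssim\|v\|_1\|U\|_\HH\|U\|_\VV$. So we may let $\eps\to0$ in \eqref{eq:ito}, and the stochastic integral tends to $\mathfrak M_t$.

In the limit, $\cN(U)$ cancels $\frac12\dot b(U,U)$ by Lemma \ref{lem:geo}(c). The first term in \eqref{eq:qv} cancels the part $-\gamma\|v'\|_0^2$ of $\langle F,U\rangle$. Finally, $\eta''\in L^2(I_1;W^{1,2})\cap W^{1,2}(I_1;W^{-1,2})$, so that
\[
\int_\Gamma\eta'''v'\dd y=-\frac12\frac{\mathrm d}{\mathrm dt}\|\eta''\|_0^2 .
\]
This proves \eqref{eq:energy}.
\end{proof}

By Lemma \ref{lem:geo}(d) and Young's inequality,
\begin{equation}\label{eq:apriori}
E(t)+\frac12\int_0^t\Big(\|v'\|_0^2+\|\nabla\bu\|_{L^2(\Oe)}^2+\gamma\sum_jD_\eta(\sigma_jv')\Big)\dd r\le E_*+\mathfrak M_t .
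\end{equation}
Thus $E_*+\mathfrak M_{t\wedge\tau}$ is a nonnegative continuous local martingale, and hence a supermartingale. For $R>E_*$, the maximal inequality gives
\begin{equation}\label{eq:rho}
\PP(\rho<\tau)\le\frac{E_*}R,\qquad\text{where }\rho=\tau\wedge\inf\{t:E_*+\mathfrak M_t\ge R\}.
\end{equation}
Up to time $\rho$, the left-hand side of \eqref{eq:apriori} is at most $R$. The constants of Section \ref{sec:det} then depend only on $R$ and the geometry, and
\begin{equation}\label{eq:bounds}
\sup_{t\le\rho}\big(\|\eta\|_2^2+\|U\|_\HH^2\big)+\int_0^\rho\big(\|U\|_\VV^2+\|\cR\|_{-1}^2\big)\dd t\le C(R).
\end{equation}
No relation between $\gamma$ and the $\sigma_j$ is needed for this.

\section{No contact}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:as}
For the single noise $\sigma_1'=0$, so $\mathfrak M=0$. Hence \eqref{eq:apriori} and \eqref{eq:bounds} hold a.s.\ with $R=2E_*$ and $\rho=\tau$. Since $D_\eta(\sqrt2v')=2D_\eta(v')$, Lemma \ref{lem:mass} yields
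\[
\int_0^\tau(1+\gamma)\|v\|_{1/2}^2\dd t\le C\qquad\text{a.s.}
\]
By the Cauchy--Schwarz inequality,
\[
\|\eta(t)-\eta(r)\|_{1/2}\le C(\theta(t)-\theta(r))^{1/2}.
\]
The interpolation inequality $\|h\|_\infty\lesssim\|h\|_1\lesssim\|h\|_{1/2}^{2/3}\|h\|_2^{1/3}$ and \eqref{eq:bounds} now give \eqref{eq:main}. If $C_*\theta(T)^{1/3}<d(\eta_0)$, then $\eta$ stays at a positive distance from the complement of $\cA$ up to time $\tau$. So no contact occurs. \qed

\medskip
Together with Proposition \ref{prop:ex}, this proves Theorem \ref{thm:intro}.

\begin{remark}
The proof of \eqref{eq:main} uses only that $\gamma$ is a nonnegative continuous adapted process. It therefore applies to the autonomous choice $\gamma=d(\eta)^{-3}$, up to the time at which $d(\eta)=1/n$. Suppose that $d(\eta)$ passes from $\delta$ to $\delta/2$ during $[r,t]$ and stays below $\delta$ in between. Then $\delta/2\le C_*\delta(t-r)^{1/3}$, so each halving takes a time of at least $(2C_*)^{-3}$. Hence, whatever the energy of the data, a solution driven by this one noise a.s.\ has no contact in finite time.
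\end{remark}

\subsection{Proof of Theorem \ref{thm:slow}}\label{sec:slow}
Put $a=(1+\gamma)^{-1}$ and $a_0=a(0)$. We work on $[0,\rho]$ with $\rho$ from \eqref{eq:rho}, and a subscript $k$ denotes a Fourier coefficient. For $k\ne0$, multiplying \eqref{eq:X} by $a/k^2$ gives
\[
\mathrm d\eta_k+k^2a\,\eta_k\dd t=k^{-2}\big(a\cR_k\dd t+\mathrm dY_k\big),
\]
where
\[
Y_k(t)=N_k(t)-\int_0^ta\dd X_k,\qquad N_k(t)=\sum_j\int_0^ta\sqrt\gamma\,\xi_{j,k}\dd W^j .
\]
With $K(r)=e^{-k^2(\theta(t)-\theta(r))}$, Duhamel's formula reads
\[
\eta_k(t)-e^{-k^2\theta(t)}\eta_k(0)=k^{-2}\Big(\int_0^tKa\cR_k\dd r+\int_0^tK\dd Y_k\Big).
\]

Since $a$ is nonincreasing, $\int_0^tK^2a^2\dd r\le a_0/(2k^2)$. Also $|\cR_k|\lesssim|k|\,\|\cR\|_{-1}$. By \eqref{eq:bounds}, the first integral is at most $C\sqrt{a_0}$ in modulus. The function $K$ is increasing and bounded by one, so integration by parts bounds the second integral by $2\sup|Y_k|$. In the same way,
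\[
\Big|\int_0^ta\dd X_k\Big|\le2a_0\sup|X_k|\le Ca_0 .
\]
Altogether,
\begin{equation}\label{eq:mode}
\sup_{t\le\rho}|\eta_k(t)-e^{-k^2\theta(t)}\eta_k(0)|\le Ck^{-2}\Big(\sqrt{a_0}+\sup_{t\le\rho}|N_k|\Big).
\end{equation}

We have $a^2\gamma\le a_0$. By \eqref{eq:Xb} and \eqref{eq:bounds}, the real and imaginary parts of $N_k$ have quadratic variation at most $Ca_0$ on $[0,\rho]$. For $\mu\ge\sqrt{a_0}$, the exponential martingale inequality gives
\[
\PP\Big(\sup_{t\le\rho}|N_k|>\mu|k|^{1/2}\text{ for some }k\ne0\Big)\le\sum_{k\ne0}4e^{-c\mu^2|k|/a_0}\le Ce^{-c\mu^2/a_0}.
\]
Outside this event we sum \eqref{eq:mode} over $k\neq0$ and obtain
\[
\osc\big(\eta(t)-\overline\eta(\theta(t))\big)\le C_1\mu\qquad\text{for all }t\le\rho .
\]

Since $\frac{\mathrm d}{\mathrm dt}\mathcal V(\eta)=\int J_\eta v\dd y=0$, the functions $\eta(t)$ and $\overline\eta(\theta(t))$ have the same volume. As $\Phi$ is strictly increasing, their difference vanishes somewhere. Its maximum norm is therefore bounded by its oscillation. Take $\mu=\eps/C_1$ and use \eqref{eq:rho}. If this $\mu$ is smaller than $\sqrt{a_0}$, the claim is trivial after enlarging $C$. For the single noise, $\rho=\tau$. \qed

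\begin{proof}[Proof of Corollary \ref{cor}]
For (a), choose $\theta_0$ such that $d(\overline\eta(\theta))\ge d(\eta_0)/2$ for $\theta\le\theta_0$. In both cases, $d(\overline\eta)$ then has a positive lower bound $d_*$ on the relevant range of slow times. Apply Theorem \ref{thm:slow} with $R=2E_*/\kappa$ and $\eps=d_*/2$, and take $\gamma_0$ large.

For the last assertion, $\overline\eta(\theta)-\eta_0$ vanishes somewhere, and $\osc\overline\eta(\theta)\le\osc\eta_0$ by the maximum principle. Hence $\|\overline\eta(\theta)\|_\infty\le3\|\eta_0\|_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\emph{Step 1: the domain and the data.} Remove the slit $\{x_1>0,\ |x_2|\le h\}$ from the annulus $\{2<|\mathbf x|<6\}$. Round off the four corners smoothly, uniformly in small $h$, keeping a straight piece on each side of the slit. The numbers $\ell,\ell_1$ can be chosen independently of $h$. For small $h$ the width of the tubular neighbourhood is limited by the slit. We fix $h$ so small that $L=h<\ell/2$, and we take $|\bvp'|$ constant.

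Let $\Gamma_\pm\subset\Gamma$ parametrise two straight segments that face each other across the slit, and let $y\mapsto y^*$ be the reflection exchanging them. If $\eta(y)+\eta(y^*)\ge2L$, then the normal lines through $y$ and $y^*$ overlap and $\bPsi_\eta$ is not injective. Choose a smooth, reflection invariant $w\ge0$ supported in $\Gamma_+\cup\Gamma_-$ with $\int w\dd y=1$. Then
\begin{equation}\label{eq:lambda}
\lambda(\eta):=\int_\Gamma w\eta\dd y\le L\qquad\text{on the closure of }\cA .
\end{equation}

Let $\zeta\not\equiv0$ be smooth with $0\le\zeta\le L$, supported in an arc of the outer circle. There $\varkappa$ is a positive constant. For $0\le\delta<L$ put $\eta_0^\delta=L-\delta-\zeta$, so that $\|\eta_0^\delta\|_\infty<L$ when $\delta>0$. Fix a smooth $U_0\in\VV_2$ whose first component equals $1$ on $\Gamma_\pm$, and take $(\eta_\star,\bu_0)=\cP_{\eta_0^\delta}U_0$. We can choose $E_*$ independently of $\delta$. Set $R=2E_*/\kappa$.

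\emph{Step 2: large $\gamma$.} For $\delta=0$, differentiating the volume constraint at $\theta=0$ gives
\[
\partial_\theta m(0)\int_\Gamma J_{\eta_0}\dd y=\int_\Gamma J_{\eta_0}\zeta''\dd y=|\bvp'|\int_\Gamma\varkappa\,|\zeta'|^2\dd y>0 .
\]
Since $\eta_0''=0$ on $\Gamma_\pm$, the function $\lambda(\overline\eta(\theta))$ starts at $L$ with positive derivative. By continuity in $\delta$, there are $\theta_1,\eps>0$, independent of $\kappa$, such that for all small $\delta$
\[
\lambda(\overline\eta(\theta_1))\ge L+2\eps,\qquad\sup_{\theta\le\theta_1}\|\overline\eta(\theta)\|_\infty\le\ell-2\eps .
\]
Theorem \ref{thm:slow} provides $\gamma_0$, independent of $\delta$ and of the noise family, such that for $\gamma\ge\gamma_0$
\[
\sup_{t\le\tau}\|\eta(t)-\overline\eta(\theta(t))\|_\infty\le\eps
\]
with probability at least $1-\kappa$. On this event, \eqref{eq:lambda} forces $\tau<\theta_1(1+\gamma)$, and $\|\eta(\tau)\|_\infty<\ell$. So the contact is a self-intersection.

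\emph{Step 3: $\gamma\le\gamma_0$.} In this step, constants may depend on $R$ and $\gamma_0$, but not on $\delta$ or on the noise family. Let $t\le1$ and $\hat t=t\wedge\rho$. By \eqref{eq:bounds}, $\|\eta(\hat t)-\eta_0\|_0\le Ct$. Hence
\[
\|\eta''(\hat t)\|_0^2\ge\|\eta_0''\|_0^2+2\int_\Gamma(\eta(\hat t)-\eta_0)\eta_0''''\dd y\ge\|\eta_0''\|_0^2-Ct .
\]
Write $\beta=b_{\eta_0}(U_0,U_0)$. We take expectations in \eqref{eq:energy} and in \eqref{eq:weak} with $Z=U_0$; the stopped stochastic integrals are true martingales. Using also Lemma \ref{lem:geo}(b), we find at time $\hat t$
\[
\EE\,b_\eta(U,U)\le\beta+Ct,\qquad\EE\,b_\eta(U,U_0)\ge\beta-C\sqrt t,\qquad b_\eta(U_0,U_0)\le\beta+C\sqrt t .
\]
Expanding the square gives $\EE\|U(\hat t)-U_0\|_\HH^2\le C\sqrt t$. Since $\iota_\eta=1$ on $\Gamma_\pm$, it follows that
\[
\EE\int_0^{t_0\wedge\rho}|\lambda(v)-1|\dd t\le Ct_0^{5/4}\qquad\text{for }t_0\le1 .
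\]

Choose $t_0\le\theta_1$ so small that this integral exceeds $t_0/2$ with probability at most $\kappa/2$. By interpolation we may also assume that $\|\eta(t)\|_\infty<\ell$ for $t\le t_0\wedge\rho$. Finally, fix $\delta\in(0,t_0/2)$ small enough for Step 2.

With probability at least $1-\kappa$, we have $\rho=\tau$ and the integral is at most $t_0/2$. On this event, $\tau\ge t_0$ would give $\lambda(\eta(t_0))\ge L-\delta+t_0/2>L$, contradicting \eqref{eq:lambda}. So $\tau<t_0$, and again the contact is a self-intersection. \qed

\section{Stochastic compactness}\label{sec:ex}
It remains to prove Proposition \ref{prop:ex}. For constant intensity, related existence results are given in \cite{BMM} and \cite[Theorem 3.2]{BM}. We use a Galerkin scheme with a moving basis, for which the estimates of Section \ref{sec:energy} remain available. Extending the forces by zero, we may assume $T=\infty$.

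\subsection{Approximation}
Choose linearly independent, smooth, compactly supported solenoidal fields $\bz_k$ whose span is dense among the solenoidal fields in $W^{1,2}_0(\OO)$. Let $e_1(\eta),e_2(\eta),\dots$ enumerate
\[
\sF_\eta(\cos ky),\quad\sF_\eta(\sin ky),\quad(0,\bz_k),\qquad k=1,2,\dots,
\]
and let $\VV^n(\eta)$ be the span of the first $3n$ of them. By \eqref{eq:split}, the $e_i(\eta)$ span a dense subspace of $\HH$.

We look for $U^n\in\VV^n(\eta^n)$, with $\partial_t\eta^n$ equal to the shell component of $\cP_{\eta^n}U^n$, such that \eqref{eq:weak2} holds for $Z=e_i(\eta^n)$, $i\le3n$. Here $\bff$ is replaced by a spatial mollification. Initially $\eta^n(0)=\Pi_n\eta_0$, and $U^n(0)$ is the $b_{\eta^n(0)}$-orthogonal projection of $\cP_{\eta_0}^{-1}(\eta_\star,\bu_0)$ onto $\VV^n(\eta^n(0))$.

The function $\eta^n$ remains a trigonometric polynomial of degree at most $n$. So this is a finite system of stochastic differential equations, with locally Lipschitz coefficients, for $\eta^n$ and $x_i^n=b_{\eta^n}(U^n,e_i(\eta^n))$. We stop it at the exit time $\tau_n$ of $\eta^n$ from $\cA$.

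\subsection{Tightness}
If $\mathsf G$ is the Gram matrix of the $e_i(\eta^n)$, then $b(U^n,U^n)=x^n\cdot\mathsf G^{-1}x^n$. Apply It\^o's formula to this expression. The terms containing $\partial_te_i$ cancel. The quadratic variation involves the projection onto $\VV^n$ in place of $\HH$, so it is at most \eqref{eq:qv}. With Lemma \ref{lem:geo}(c) we obtain \eqref{eq:energy} as an inequality.

Thus there is no explosion before $\tau_n$, and \eqref{eq:rho} and \eqref{eq:bounds} hold uniformly for large $n$, with $E_*+1$ in place of $E_*$. Equation \eqref{eq:X} holds on the modes $|k|\le n$, so \eqref{eq:H3} holds for $\eta^n$. Hence $\eta^n$ is bounded in probability in $L^2(0,\tau_n\wedge t_1;W^{3,2})$.

Before $\rho$, the drift of $x_i^n$ is bounded in $L^2(0,t_1)$. Its diffusion coefficient is bounded, as one sees by integrating by parts in $y$. So each $x_i^n$ is bounded in probability in $C^{0,1/3}([0,t_1])$. Consequently, for all integers $t_1$, the following are jointly tight:
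\begin{itemize}
\item the Brownian motions, the times $\tau_n\in[0,\infty]$, and the suprema of the energies;
\item the stopped processes $\eta^n$ in $C([0,t_1];C^1(\Gamma))$ and $x_i^n$ in $C([0,t_1])$;
\item $\mathbf 1_{(0,\tau_n)}(\eta^n,U^n)$ in $L^2(0,t_1;W^{3,2}\times\VV)$ with the weak topology.
\end{itemize}
By Jakubowski's representation theorem \cite{Ja}, a subsequence has copies on a new probability space that converge a.s.\ in these topologies. The approximate equations carry over to the copies, and the limiting Brownian motions are Brownian motions for the augmented filtration generated by the limit variables; see \cite[Sections 2.8--2.9]{BFH}.

\subsection{Identification of the limit}
Let $\tau_\infty=\lim\tau_n$. Since $\cA$ is open, $\eta(\tau_\infty)\notin\cA$ whenever $\tau_\infty<\infty$. So the contact time $\tau$ of the limit $\eta$ satisfies $0<\tau\le\tau_\infty$.

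Consider a compact subinterval of $[0,\tau_\infty)$. By interpolation, $\eta^n\to\eta$ strongly in $L^2W^{2,2}$. Also $e_i(\eta^n)\to e_i(\eta)$ in $\VV$ and $b_{\eta^n}\to b_\eta$ in operator norm on $\HH$, both uniformly in time. The uniform convergence of the $x_i^n$ and the energy bound then give $U^n\to U$ in $C_w\HH$. As $U^n$ is bounded in $L^2\VV$ and $\VV\subset\HH$ is compact, $U^n\to U$ strongly in $L^2\HH$.

These convergences suffice for every drift term. Indeed, after pull-back to $\OO$, the following converge strongly in $L^2$: the velocities $\bu^n$, the second derivatives of $\eta^n$, and, by \eqref{eq:aniso}, the gradients of the test functions. The following converge weakly in $L^2$: $\nabla\bu^n$, $\partial_y\partial_t\eta^n$, $\bu^n\otimes\bu^n$, the product of $\bu^n$ with $\partial_t\bPsi_{\eta^n}$, and the time derivatives of the pulled-back test functions.

After integration by parts in $y$, the stochastic integrands multiplied by $\mathbf 1_{(0,\tau_n)}$ converge a.s.\ in $L^2(0,t_1)$. Together with the uniform convergence of the Brownian motions, this implies convergence in probability of the stochastic integrals \cite[Lemma 2.1]{DGT}. Thus \eqref{eq:weak2} holds for each $Z=e_i(\eta)$ up to $\tau$; the endpoint is included by the uniform bounds and weak continuity.

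Finally, let $Z=(\phi,\bphi)\in\VV_2$ be fixed and split it as in \eqref{eq:split}. Choose finite combinations $\bz^n$ of the $\bz_k$ with $\bz^n\to\bz$ in $W^{1,2}$. By the product rule, \eqref{eq:weak2} holds for
\[
Z^n=\sF_\eta\big(\Pi_n(\iota_\eta\phi)\big)+(0,\bz^n).
\]
Since $Z^n\to Z$ in $L^2(I_1;\VV_2)\cap W^{1,2}(I_1;\HH)$, we obtain \eqref{eq:weak}. This proves Proposition \ref{prop:ex}. \qed

\end{document}
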